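\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}}
\def\one{\mathbf{1}}

\title{Stability of the tangle with random walk tip selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tangle is a random directed acyclic graph which models the ledger of the IOTA cryptocurrency. Its stability has been proved when new transactions select tips uniformly, but the protocol selects them by a random walk with a bias parameter $\alpha$. We determine the stability of the random walk model for every $\alpha\ge0$, every arrival rate $\lambda$ and every delay $h$. For $\alpha=0$ the process is regenerative, every transaction is confirmed, and the stationary mean number of tips is of order $1+\lambda h$. For every $\alpha>0$ a positive fraction of the transactions is never approved, so the number of tips grows linearly. The expected fraction lost is at most $C\alpha(1+\lambda h)$ with $C$ an absolute constant. The instability holds for every summable weight function. For walks without backtracking, this proves the convergent half of a conjecture of Popov, Saa and Finardi, and the whole conjecture for exponential weights.
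\end{abstract}

\section{Introduction}
This paper concerns the tangle, the random graph which Popov \cite{Popov} proposed as a shared ledger and on which IOTA was built. We study it with the attachment rule that the protocol prescribed, a random walk biased toward well-approved transactions, and we ask for which values of the bias the ledger is stable. We show that it is stable when the bias is zero, and for no positive value however small.

\subsection{The tangle protocol}
Transactions arrive at rate $\lambda$, and each one approves two earlier transactions. A transaction which has no approval yet is called a tip, and approvals are always given to tips. There is a delay $h$ between the selection of the two tips and the appearance of the new transaction in the ledger. During this time other users may select the same tips, so some approvals are wasted. The basic questions are whether every transaction is approved in the end, and whether the number of tips stays under control.

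\subsection{Tip selection by random walk}
The simplest rule selects tips uniformly. It is insecure, because an attacker who publishes many tips captures most of the approvals. For this reason \cite{Popov} recommends a random walk which starts deep in the ledger and moves toward the tips. The cumulative weight $H_y$ of a transaction $y$ is one plus the number of transactions which approve it directly or indirectly, and the walk steps to an approver $y$ with probability proportional to $e^{\alpha H_y}$. Larger $\alpha$ gives more protection but makes it easier for a tip to be left behind. The IOTA reference implementation used $\alpha=0.001$ \cite{KSPCG}.

\subsection{Earlier work}
The uniform rule is well understood. King \cite{King} proved that at high arrival rate the number of tips follows a delay differential equation and settles near $2\lambda h$, and Feng and King \cite{FK} obtained a fluid limit with random delays. Dey and Gopalan \cite{DG} and Feng, King and Duffy \cite{FKD} proved that the graph has one end. M\"uller, Amigo, Reiffers-Masson and Ruano-Rinc\'on \cite{MARR} proved positive recurrence with heterogeneous delays. Under the uniform rule the tip count can be followed without knowing the rest of the graph. Under the random walk rule the selection probabilities depend on the entire ledger, and to our knowledge neither stability nor instability had been proved.

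Simulations by Ku\'smierz, Sanders, Penzkofer, Capossele and Gal \cite{KSPCG} show about $2.1\lambda h$ tips for $\alpha=0$, and linear growth for $\alpha=0.003$ and $\lambda h=100$. Simulations by Ferraro, King and Shorten \cite{FKS} look unstable for large $\alpha$ and stable for small $\alpha$. Those authors analyze a fluid model in which the walk is replaced by a preference for young tips.

Popov, Saa and Finardi \cite{PSF} allow a general non-increasing weight function $f$, with a step from $x$ to $y$ having probability proportional to $f(H_x-H_y)$. Their Conjecture 2.1 states that
\begin{equation}\label{conj}
\P(\mbox{every transaction is eventually approved})=
\begin{cases}0 & \mbox{if } \int_0^\infty f(s)\,ds<\infty,\\ 1 & \mbox{if } \int_0^\infty f(s)\,ds=\infty.\end{cases}
\end{equation}
Their model also permits backward steps. We treat the walk without backward steps, as in \cite{FKS,KSPCG}.

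\subsection{Summary of results}
Theorem \ref{thm1} proves the first line of (\ref{conj}) in a stronger form: almost surely a positive fraction of all transactions is never approved. This applies to every $\alpha>0$. Theorem \ref{thm2} proves that the unbiased walk is stable, with a mean number of tips of the same order as for the uniform rule. Theorem \ref{thm3} bounds the expected fraction lost by $C\alpha(1+\lambda h)$. So a small loss can be guaranteed at every arrival rate by taking $\alpha$ small compared with $(1+\lambda h)^{-1}$.

We do not prove the second line of (\ref{conj}) for general $f$. Theorem \ref{thm4} proves it for very slowly decreasing $f$, and otherwise reduces it to a consensus property which remains open.

Two ideas come from earlier work. The heuristic in \cite{PSF} is that a tip whose sibling has weight $n$ is selected with probability about $f(n)$, and this guides the proofs of Theorems \ref{thm1} and \ref{thm4}. Regeneration arguments were used for the uniform rule in \cite{DG,MARR}.

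\subsection{Outline of the paper}
Section \ref{sec:model} defines the model. Section \ref{sec:flow} describes how the probability flow of the exponential walk passes from parents to children. The results are stated in Section \ref{sec:results} and proved in Sections \ref{sec:pf1}--\ref{sec:pf4}. Section \ref{sec:discuss} lists open questions.

\section{Definition of the model}\label{sec:model}
Transactions $1,2,\dots$ are created at the points $t_1<t_2<\cdots$ of a Poisson process of rate $\lambda$ on $(0,\infty)$. The genesis is the vertex $0$, and we put $t_0=-h$. Vertex $x$ is attached to the graph at time $a_x=t_x+h$. We write
\[
m=\lambda h>0 ,
\]
and we let $N(I)$ and $\nu(I)$ be the numbers of transactions $n\ge1$ which are created and attached, respectively, in the time interval $I$.

Let $G(t)$ be the graph of the vertices attached up to and including time $t$. At time $t_n$ transaction $n$ selects two tips of $G(t_n)$, which may coincide. These are its \emph{parents}, and it is their \emph{child}. A child is counted once even if it selected the same parent twice. A \emph{tip} of $G(t)$ is a vertex with no child in $G(t)$, and $L(t)$ is the number of tips. The graph on the vertices $0,\dots,n$ is denoted $G_n$.

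\subsection{The random walk growth model}
Fix a non-increasing function $f:\{1,2,\dots\}\to(0,\infty)$. In a given graph, $H_x$ is one plus the number of descendants of $x$. The walk starts at the genesis and stops at a tip. From any other vertex $x$ it moves to the child $y$ with probability
\begin{equation}\label{step}
\frac{f(H_x-H_y)}{\sum_{z\ \mathrm{child\ of}\ x}f(H_x-H_z)} .
\end{equation}
Transaction $n$ selects the endpoints of two independent walks on $G(t_n)$. The choice $f(s)=e^{-\alpha s}$ gives the walk with bias $\alpha$. Since $f$ is monotone, the integral in (\ref{conj}) converges exactly when $\sum_n f(n)$ does.

Let $p_t(x)$ be the probability that the walk on $G(t)$ visits $x$. When $x$ is a tip we call this its exit probability. Let $\F_t$ be generated by the creation times up to $t$ and the walks of those transactions. Note that $G(t+h)$ is $\F_t$-measurable.

\subsection{Orphans and confirmed transactions}
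Let $\tau_x\in[a_x,\infty]$ be the creation time of the first child of $x$, and put $d_x=\tau_x+h$. Then $x$ is a tip of $G(t)$ exactly for $a_x\le t<d_x$. Hence
\begin{equation}\label{window}
d_x\ge a_x+h,\quad\mbox{and all children of $x$ are created in $[\tau_x,d_x)$ and attached in $[d_x,d_x+h)$.}
\end{equation}
In particular the total number $k(x)$ of children of $x$ is finite. We write $k_t(x)$ for the number of children in $G(t)$.

\begin{defn}
A vertex is an \emph{orphan} if it never has a child. It is \emph{confirmed} if all but finitely many transactions are its descendants.
\end{defn}

This notion of confirmation is that of \cite{GSWV}. Below, $C$ denotes an absolute constant and $C_r$ a constant depending only on $r$. Their values may change from line to line.

\section{The flow of the exponential walk}\label{sec:flow}
In this section $f(s)=e^{-\alpha s}$ with $\alpha\ge0$. For a vertex $u$ with $d_u<\infty$, let $\rho(u)=p_{d_u-}(u)$ be its exit probability just before it ceases to be a tip. For $x\ne0$ and $a_x\le t<d_x$ define
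\begin{equation}\label{def:q}
\pi(x)=\sum_{u}\frac{\rho(u)}{k(u)},\qquad
q_t(x)=\sum_{u}e^{-\alpha\nu[d_u,t]}\,\frac{\rho(u)}{k_t(u)},
\end{equation}
where $u$ runs over the distinct parents of $x$. Put $\pi(0)=q_t(0)=1$. Thus $\pi(x)$ is the flow which $x$ inherits when each parent divides its own flow equally among its children. We also set
\[
\mu(x)=2\lambda\int_{a_x}^{a_x+h}q_t(x)\,dt .
\]
The function $t\mapsto q_t(x)$ is non-increasing. A parent $u$ of $x$ has $a_x-h<d_u\le a_x$, so $\pi(x)$ and $\mu(x)$ are $\F_{a_x}$-measurable, and
\begin{equation}\label{q-lower}
q_t(x)\ge e^{-\alpha\nu(a_x-h,\,t]}\,\pi(x).
\end{equation}

\subsection{Comparison with the true exit probabilities}
Let $I_x=[a_x,a_x+h)\cup[\tau_x,d_x)$.

\begin{lemma}\label{lem:chain}
For every tip $x$ of $G(t)$ we have $q_t(x)\le p_t(x)$, with equality if $\alpha=0$. If $a_x+h\le t<d_x<\infty$ then $\rho(x)\ge e^{-\alpha\nu(t,d_x)}p_t(x)$. For all $T\ge0$,
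\begin{align}
\E\sum_x\int_{I_x\cap[0,T+h]}\big(p_t(x)-q_t(x)\big)\,dt&\le 3h\,\alpha\lambda T,\label{err1}\\
\E\sum_{x:\,\tau_x\le T}\big(\rho(x)-q_{d_x-}(x)\big)&\le\alpha\lambda T,\label{err2}\\
\E\sum_{x:\,\tau_x\le T}\rho(x)&\le 1+T/h+\alpha\lambda T.\label{mass}
\end{align}
\end{lemma}

\noindent{\em Proof:}
Suppose that the attachment of $z$ turns $G$ into $G'$. Both parents of $z$ were tips at time $t_z$, so no path contains two distinct parents of $z$. By (\ref{window}), all children of a parent of $z$ are tips of $G'$, so the step from such a parent is uniform.

We \emph{update} a path from the genesis to a tip of $G$ as follows. If it visits a parent $w$ of $z$, and $w$ has $k$ children in $G'$, then with probability $1/k$ the part after $w$ is replaced by $z$. Otherwise the path is unchanged. If $w$ is a tip of $G$ then $k=1$, and we say that the path is \emph{extended}.

We claim that the law of the walk on $G'$ is at least $e^{-\alpha}$ times the law of the updated walk on $G$. Consider a path in $G$ from the genesis to a vertex $x$, with no parent of $z$ before $x$. The probability that the walk begins with this path is $e^{-\alpha(H_0-H_x)}$ divided by a product of denominators from (\ref{step}). In passing to $G'$ no weight difference along an edge decreases, so these denominators do not increase, while $H_0-H_x$ increases by at most one. So the probability is multiplied by at least $e^{-\alpha}$. The claim follows by taking $x$ to be a parent of $z$, or the end of a path which avoids those parents.

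Conditionally on the whole tangle, we can therefore construct a random path $\Gamma(t)$ which has the law of the walk on $G(t)$ for every $t$, and which evolves as follows. At each attachment it is updated with probability $e^{-\alpha}$. Otherwise it is \emph{refreshed}, meaning that it is drawn from the normalized remainder of the new law. The expected number of refreshes up to time $T+h$ is at most $\alpha\lambda T$.

Say that $\Gamma(t)$ is \emph{regular} if its last step is from a vertex $u$ and there was no refresh in $[d_u,t]$. The path consisting of the genesis alone is also regular. A regular path with last step from $u$ ended at $u$ just before $d_u$, and the subsequent updates distribute it uniformly among the attached children of $u$. So $q_t(x)$ is the probability that $\Gamma(t)$ is regular and ends at $x$. This proves the first assertion. After time $a_x+h$ no sibling of $x$ is attached, so a path ending at $x$ stays there until $d_x$ unless it is refreshed. This proves the second assertion.

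Assign each time at which $\Gamma$ is irregular to the most recent refresh. At all times assigned to one refresh, the last step of $\Gamma$ is from the same vertex $u$. After time $d_u+2h$ the endpoint $x$ is fixed and $a_x+h$ has passed, so only the interval $[\tau_x,d_x)$ of $I_x$ remains. Each refresh therefore contributes at most $2h+h$ to the time counted in (\ref{err1}). At time $d_x$ a path ending at $x$ is extended or refreshed, so each refresh contributes at most one vertex to (\ref{err2}).

Finally, suppose that $\Gamma(d_x-)$ ends at $x$, that $\Gamma(d_y-)$ ends at $y$ with $d_y>d_x$, and that there is no refresh in $[d_x,d_y)$. Then $y$ is a descendant of $x$, so $d_y\ge d_x+h$. The times $d_x$ in (\ref{mass}) lie in $[h,T+h]$, and (\ref{mass}) follows. \hfill$\Box$

\subsection{The children of a vertex}
While $x$ is a tip, a new transaction selects it with probability $p_t(2-p_t)$, where $p_t=p_t(x)$. Using extra independent coins, which we add to the filtration, we mark each child of $x$ after the first as \emph{regular} with probability $q_t(2-q_t)/(p_t(2-p_t))$, where $t$ is its creation time. Otherwise we mark it as \emph{irregular}. Let $k'(x)$ and $k''(x)$ count the two kinds, so that $k=1+k'+k''$ when $\tau_x<\infty$.

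The graphs $G(t)$ for $t<d_x$ are known at time $\tau_x$, and so is $\rho(x)$. Hence, given $\F_{\tau_x}$, the regular and irregular children are created according to independent Poisson processes on $(\tau_x,d_x)$. The regular intensity $\lambda q_t(2-q_t)$ is non-increasing, and
\begin{equation}\label{means}
m\,q_{d_x-}(x)\le\E[k'(x)\,|\,\F_{\tau_x}]\le\mu(x),\qquad
\iota(x):=\E[k''(x)\,|\,\F_{\tau_x}]\le2\lambda\int_{\tau_x}^{d_x}(p_t-q_t)\,dt .
\end{equation}

An early child of $u$ temporarily receives more than its final share of the flow. To measure this, let $s_1<\dots<s_k$ be the creation times of the children of $u$, let $n(t)=\#\{i:s_i\le t\}$, and put
\[
b_j=\frac1h\int_{s_j}^{s_j+h}\frac{dt}{n(t)} .
\]
We write $b(u,x)=b_j$ if $x$ is the $j$-th child of $u$. By (\ref{def:q}), for $x\neq0$,
\begin{equation}\label{mu-bound}
\mu(x)\le 2m\sum_{u\ \mathrm{parent\ of}\ x}\rho(u)\,b(u,x).
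\end{equation}

\begin{lemma}\label{lem:dilute}
We always have $\sum_jb_j\le2$. For each integer $r\ge1$, on the event $\{\tau_u<\infty,\ k''(u)\le k'(u)\}$,
\[
\E\Big[\frac1k\sum_{j=1}^k(kb_j)^r\;\Big|\;\F_{\tau_u},k'(u),k''(u)\Big]\le C_r .
\]
\end{lemma}

\noindent{\em Proof:}
At most $n(t)$ of the intervals $[s_j,s_j+h)$ contain $t$, and all of them lie in $[s_1,s_1+2h)$. This gives the first bound.

For $t\ge s_j$ we have $1/n(t)=1/k+\sum_{i>j}\one\{t<s_i\}/(i(i-1))$. So with $y_i=(s_i-s_1)/h$,
\[
b_j\le\frac1k+\sum_{i=j+1}^k\frac{y_i}{i(i-1)} .
\]
Under the conditioning, the $k'$ regular times are independent with a common non-increasing density, so they are stochastically smaller than uniform. For $2\le i\le k'+1$, the variable $y_i$ is thus dominated by the $(i-1)$-th smallest of $k'$ uniform variables on $[0,1]$. The $r$-th moment of that order statistic is
\[
\prod_{l=0}^{r-1}\frac{i-1+l}{k'+1+l}\le\Big(\frac{r(i-1)}{k'+1}\Big)^r .
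\]
For $i>k'+1$ we have $y_i\le1\le(i-1)/(k'+1)$. Since $k\le2(k'+1)$, the conditional $L^r$ norm satisfies $\|y_i\|_r\le2r(i-1)/k$ in both cases. Minkowski's inequality gives $\|kb_j\|_r\le1+2r\log(k/j)$. The required average is therefore at most $\int_0^1(1+2r\log(1/s))^r\,ds$. \hfill$\Box$

\section{Statement of results}\label{sec:results}
All results hold for every $\lambda>0$ and $h>0$. Let $O_n$ be the number of orphans among the transactions $1,\dots,n$.

\begin{thm}\label{thm1}
Suppose that $\sum_nf(n)<\infty$. There is a constant $c>0$, depending only on $f$ and $\lambda h$, such that almost surely
\[
\liminf_{n\to\infty}\frac{O_n}{n}\ge c\qquad\mbox{and}\qquad\liminf_{t\to\infty}\frac{L(t)}{\lambda t}\ge c .
\]
In particular this holds for $f(s)=e^{-\alpha s}$ with any $\alpha>0$.
\end{thm}

Call $t$ a \emph{renewal time} if a vertex is attached at time $t$, it is the only tip of $G(t)$, and no transaction is created in $(t-h,t]$.

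\begin{thm}\label{thm2}
Suppose that $\alpha=0$.
\begin{enumerate}
\item[(a)] The renewal times form a renewal process with finite mean spacing. Almost surely every transaction is confirmed.
\item[(b)] As $t\to\infty$, $L(t)$ converges in distribution to a random variable $L_\infty$, and
\[
\max(1,\lambda h)\le\E L_\infty\le C(1+\lambda h).
\]
\item[(c)] For every integer $r\ge1$, the time spent as a tip satisfies
\[
\limsup_{T\to\infty}\frac1{\lambda T}\,\E\sum_{x:\,t_x\le T}(d_x-a_x)^r\le C_r\,(h+\lambda^{-1})^r .
\]
\end{enumerate}
\end{thm}

\noindent{\em Remark:} Theorems \ref{thm1} and \ref{thm2} show that the critical bias for stability is exactly zero. The next result explains why a small positive bias is hard to distinguish from zero in a simulation.

\begin{thm}\label{thm3}
Suppose that $f(s)=e^{-\alpha s}$ with $\alpha>0$. For all $T\ge0$, the expected number of orphans created in $[0,T]$ is at most
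\[
C\,\alpha(1+\lambda h)\,(\lambda T+1+\lambda h).
\]
\end{thm}

The last result concerns the second line of (\ref{conj}). We say that \emph{consensus} holds if every vertex with infinitely many descendants is confirmed.

\begin{thm}\label{thm4}
If $\sum_nf(n)^r=\infty$ for every integer $r\ge1$, then almost surely there are no orphans. If only $\sum_nf(n)=\infty$, then almost surely on the event that consensus holds, every transaction is confirmed, and in particular there are no orphans.
\end{thm}

\section{Proof of Theorem \ref{thm1}}\label{sec:pf1}
We have no direct control of the exit probabilities, but a counting argument shows that one of them is often large. At such a tip a small configuration, which we call a fork, forms with probability bounded below. We then show that at least half of the forks contain an orphan.

\subsection{Large exit probabilities}
Let $M_j$ be the largest exit probability in $G_j$. Let $Q-1$ be a Poisson variable with mean $m$.

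\begin{lemma}\label{lem:atom}
Almost surely $\liminf_n n^{-1}\sum_{j<n}M_j^2\ge(16\,\E Q^4)^{-1}$.
\end{lemma}

\noindent{\em Proof:}
Call a transaction efficient if it selects two distinct vertices, neither of which was selected by an earlier transaction. At most $n/2$ of the transactions $1,\dots,n$ are efficient, since they use disjoint pairs from $\{0,\dots,n-1\}$.

Define $\kappa_i$ by $G(t_i)=G_{\kappa_i}$. If $\kappa_i=j$, the tips of $G_j$ selected before $t_i$ were selected by $j+1,\dots,i-1$, so there are at most $2(i-j-1)$ of them. Given $t_i$ and the earlier history, the probability that $i$ is not efficient is thus at most
\[
M_j+4(i-j-1)M_j=(4(i-j)-3)M_j .
\]
The strong law for bounded martingale differences gives
\[
\liminf_n\frac1n\sum_{i\le n}\big(4(i-\kappa_i)-3\big)M_{\kappa_i}\ge\frac12 .
\]
Let $Q_j=N[t_{j+1},t_{j+1}+h)$. If $\kappa_i=j$ then $1\le i-j\le Q_j$, so the sum above is at most $2\sum_{j<n}Q_j^2M_j$. The sequence $(Q_j)$ is a stationary ergodic function of the gaps between creation times, and $Q_j$ has the law of $Q$. The Cauchy--Schwarz inequality and the ergodic theorem complete the proof. \hfill$\Box$

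\subsection{Forks}
Put $\varphi(l)=f(l)/f(2)$, and fix $K\ge2$ so large that
\begin{equation}\label{def:K}
\eta:=\sum_{l\ge K}\varphi(l)\le\frac1{4(1+m)} .
\end{equation}
Let $w_j$ be the tip of $G_j$ with exit probability $M_j$ and smallest label. We say that there is a \emph{fork at $j\ge1$} if
\begin{enumerate}
\item[(i)] $t_{j+2}-t_{j+1}<h$, and $t_{i+1}-t_i>h$ for every other $i\in\{j,\dots,j+K+1\}$;
\item[(ii)] both walks of $j+1$ and both walks of $j+2$ end at $w_j$, and for $j+3\le i\le j+K+1$ both walks of $i$ end at $i-1$.
\end{enumerate}
Under (i), transactions $j+1$ and $j+2$ see $G_j$, and each $i$ with $j+3\le i\le j+K+2$ sees $G_{i-1}$. So in a fork $w_j$ has exactly two children for all time, namely $v_j=j+1$ and $u_j=j+2$, and it is the only parent of each. In $G_{j+K+1}$ the vertex $v_j$ is a tip and $u_j$ begins a chain of $K$ vertices. Different forks have different vertices $w_j$. Let $F_n$ be the number of forks at $j\le n$.

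\begin{lemma}\label{lem:forks}
There is $c_1>0$, depending only on $K$ and $m$, such that $\liminf_nF_n/n\ge c_1$ almost surely.
\end{lemma}

\noindent{\em Proof:}
Suppose that (ii) holds for the transactions before $i$, where $j+3\le i\le j+K+1$. In passing from $G_j$ to $G_{i-1}$, the weights of $w_j$ and its ancestors all increase by the same amount. The other vertices of $G_j$ keep their weights, and none of the vertices of $G_j$ except $w_j$ gains a child. Let $x$ be an ancestor of $w_j$ and $y$ a child of $x$. Then $f(H_x-H_y)$ is unchanged if $y$ is $w_j$ or an ancestor of $w_j$, and it does not increase otherwise.

So the walk on $G_{i-1}$ reaches $w_j$ with probability at least $M_j$. It then moves to $u_j$ with probability at least $1/2$, because $H_{u_j}\ge H_{v_j}$, and follows the chain to $i-1$. Hence
\[
\P(\mbox{fork at }j\,|\,\F_{t_j})\ge(1-e^{-m})\,e^{-(K+1)m}\,4^{-K}M_j^{2K+2}.
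\]
The event that there is a fork at $j$ belongs to $\F_{t_{j+K+2}}$. Apply the martingale strong law in each residue class of $j$ modulo $K+2$, and then use Jensen's inequality and Lemma \ref{lem:atom}. \hfill$\Box$

\subsection{Survival of the forks}
Fix $n$ and consider only the forks at $j\le n$. The fork at $j$ \emph{opens} at time $a_{j+K+1}$, when it is known to be a fork. It \emph{closes} when a walk first ends at $v_j$. Let $D_n$ be the number of these forks which ever close, so that $O_{n+1}\ge F_n-D_n$.

The \emph{level} of an open fork at time $t$ is the weight of $u_j$ in $G(t)$, which is at least $K$. If the level is $l$ then $w_j$ has weight $l+2$, so a walk at $w_j$ steps to $v_j$ with probability
\[
\frac{f(l+1)}{f(2)+f(l+1)}\le\varphi(l).
\]
Run the two walks of each transaction one after the other. A \emph{trial $(j,l)$} is a visit of a walk to $w_j$ while the fork is open at level $l$. Let $S$ be the sum of $\varphi(l)$ over all trials. For each trial in chronological order, subtract from the indicator of closing its conditional probability. This gives martingale differences with conditional variances at most $\varphi(l)$. Once we know that $\E S<\infty$, it follows that
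\begin{equation}\label{D-bound}
D_n\le S+Z,\qquad\E Z^2\le\E S,
\end{equation}
where $Z$ is the sum of these differences.

Let $\sigma_{jl}\le\infty$ be the creation time of the first transaction which makes a trial $(j,l)$. It is a stopping time. This trial either closes the fork, or the walk passes through $u_j$, in which case the level exceeds $l$ from time $\sigma_{jl}+h$ on. So all trials $(j,l)$ are made by transactions created in $[\sigma_{jl},\sigma_{jl}+h)$, and
\[
S\le2\sum_{j,l:\ \sigma_{jl}<\infty}\varphi(l)\big(1+N(\sigma_{jl},\sigma_{jl}+h]\big).
\]
Define the predictable process $A(t)=\sum_{j,l}\varphi(l)\one\{\sigma_{jl}<t\le\sigma_{jl}+h\}$, and put $Y=\int A(t)\,(N(dt)-\lambda\,dt)$. Since $\lambda\int A\,dt\le m\eta F_n$, we get from (\ref{def:K})
\begin{equation}\label{S-bound}
S\le2(1+m)\eta F_n+2Y\le\tfrac12F_n+2Y .
\end{equation}
In particular $\E S\le n/2$.

Weights strictly decrease along a walk, so one walk makes at most one trial at each level. Therefore $\sum\{\varphi(l):\sigma_{jl}=t_i\}\le2\eta$ for every $i$. Expanding the square, and ordering each pair of terms by their times $\sigma_{jl}$, gives
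\[
\int A(t)^2\,dt\le2h\sum_{j,l:\ \sigma_{jl}<\infty}\varphi(l)\cdot2\eta\big(1+N(\sigma_{jl},\sigma_{jl}+h]\big).
\]
By the strong Markov property of the Poisson process,
\[
\E Y^2=\lambda\,\E\int A^2dt\le4m(1+m)\eta^2n\le n/4 .
\]
Now (\ref{D-bound}) and (\ref{S-bound}) give $D_n\le F_n/2+2Y+Z$ with $\E(2Y+Z)^2\le3n$. Thus
\[
\P\big(D_n>F_n/2+n^{3/4}\big)\le3n^{-1/2}.
\]
This is summable over powers of $2$. Since $O_n$ is non-decreasing, Lemma \ref{lem:forks} and the Borel--Cantelli lemma give $\liminf_nO_n/n\ge c_1/4$ almost surely. An orphan is a tip at all times after its attachment, so the bound for $L(t)$ follows. \hfill$\Box$

\section{Proof of Theorem \ref{thm2}}\label{sec:pf2}
Here $\alpha=0$, so $p_t=q_t$ on the tips and there are no irregular children. By (\ref{def:q}), a tip $x$ has $p_t(x)\ge\pi(x)>0$, with equality for $t\ge a_x+h$. Given $\F_{a_x}$, the wait $\tau_x-a_x$ is therefore dominated by an exponential variable of rate $\lambda\pi(x)$. In particular $\tau_x<\infty$ and $\rho(x)=\pi(x)$.

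\subsection{Negative moments of the flow}
The main estimate says that small flows are rare. The reason is that a tip with small flow usually has a single child, and this child also inherits from a second parent.

\begin{lemma}\label{lem:moments}
For each integer $r\ge1$ and all $T\ge0$,
\[
\Phi:=\E\sum_{x:\,t_x\le T}\pi(x)^{-r}\le C_r(1+m)^r(\lambda T+1+m).
\]
\end{lemma}

\noindent{\em Proof:}
A path from the genesis to a vertex $x$ with $t_x\le T$ has at most $T/h+1$ steps, and each vertex before $x$ on it has at most $N[0,T+h]$ children. Poisson variables have all moments, so $\Phi<\infty$.

If $x$ selects $w$ and $w'$, which may be equal, then
\[
\pi(x)^{-r}\le\frac12\Big(\frac{k(w)}{\pi(w)}\Big)^r+\frac12\Big(\frac{k(w')}{\pi(w')}\Big)^r .
\]
Let $\ell(w)\le2k(w)$ be the number of walks which end at $w$, and put $\xi(w)=k(w)^r\ell(w)/2$. Summing over $x$ gives
\begin{equation}\label{Phi-rec}
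\Phi\le1+\E\sum_{w:\,t_w\le T}\pi(w)^{-r}\,\E[\xi(w)\,|\,\F_{a_w}] .
\end{equation}
We have
\[
\xi(w)\le\tfrac12+\one\{\mbox{the first child selects $w$ twice}\}+k(w)^{r+1}\one\{k(w)\ge2\}.
\]
Condition on $\F_{a_w}$, and write $\pi,\mu$ for $\pi(w),\mu(w)$. The expected number of double selections of $w$ during $[a_w,a_w+h)$ is $\lambda\int p_t^2\,dt\le\mu$. A later selection is double with probability $\pi/(2-\pi)\le\pi$. By (\ref{means}) the last term has expectation at most $C_r(\mu+\mu^{r+1})$. Using $z\le\epsilon+\epsilon^{1-s}z^s$ for $s\ge1$ and a small $\epsilon>0$, we obtain
\begin{equation}\label{xi}
\E[\xi(w)\,|\,\F_{a_w}]\le\tfrac12+\pi+C_r(\mu+\mu^{r+1})\le\tfrac34+C_r(\pi^r+\mu^{r+1}).
\end{equation}

For $x\ne0$ apply Jensen's inequality to (\ref{mu-bound}), using the weights $\pi(u)/(k(u)\pi(x))$, which sum to one. This gives
\[
\frac{\mu(x)^{r+1}}{\pi(x)^r}\le(2m)^{r+1}\sum_{u\ \mathrm{parent\ of}\ x}\frac{\pi(u)}{k(u)}\big(k(u)\,b(u,x)\big)^{r+1}.
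\]
The parents of a vertex with $t_x\le T$ have $\tau_u\le T$. Lemma \ref{lem:dilute} and (\ref{mass}) now yield
\[
\E\sum_{x:\,t_x\le T}\frac{\mu(x)^{r+1}}{\pi(x)^r}\le C_r\,m^{r+1}(1+T/h)=C_r\,m^r(m+\lambda T),
\]
where the genesis contributes $(2m)^{r+1}$. Substituting this and (\ref{xi}) into (\ref{Phi-rec}) gives
\[
\Phi\le\tfrac34\Phi+C_r(\lambda T+1)+C_r\,m^r(m+\lambda T),
\]
which proves the lemma. \hfill$\Box$

\medskip
Since $d_x-a_x=h+(\tau_x-a_x)$ and $\E[(\tau_x-a_x)^r\,|\,\F_{a_x}]\le r!\,(\lambda\pi(x))^{-r}$, the lemma proves part (c). Also $\int_0^TL(t)\,dt\le\sum_{t_x\le T}(d_x-a_x)$, so
\begin{equation}\label{L-average}
\limsup_{T\to\infty}\frac1T\int_0^T\E L(t)\,dt\le C(1+m).
\end{equation}

\subsection{Renewal times}
Suppose that $z$ is attached at a renewal time. Every other vertex then present is an ancestor of $z$ and never gains another child, so every later walk passes through $z$. The process thus restarts as an independent copy of itself, with $z$ as its genesis. Time $0$ is a renewal time. Hence the renewal times form a renewal process, whose spacing $\theta$ could a priori be infinite.

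Fix $\delta\in(0,1)$, and call a graph \emph{good} if all its exit probabilities are at least $\delta$. If $G(t)$ is not good, it has a tip $x$ with $\pi(x)<\delta$. Therefore
\[
\int_0^T\P(G(t)\mbox{ is not good})\,dt\le\E\sum_{t_x\le T}\Big(h+\frac1{\lambda\pi(x)}\Big)\one\{\pi(x)<\delta\}
\le\delta(h+\lambda^{-1})\,\E\sum_{t_x\le T}\pi(x)^{-2}.
\]
By Lemma \ref{lem:moments} we can choose $\delta$ so that this is at most $T/2$ for all large $T$.

Let $t\ge h$. The event $N(t-h,t]=0$ has probability $e^{-m}$ and is independent of $G(t)$. Suppose that it occurs and that $G(t)$ is good, so that there are at most $J=\lfloor1/\delta\rfloor$ tips. We require that
\begin{itemize}
\item the next $J$ transactions are created after successive gaps in $(h,2h)$, the first gap being measured from $t$, and no transaction is created within time $h$ after the last of them;
\item each of them selects two distinct tips, unless there is only one tip.
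\end{itemize}
Each of these transactions sees all earlier ones. Its exit probability is the sum of those of its parents, and the other exit probabilities are unchanged. So the graph stays good, and each selection is as required with probability at least $\delta$. The attachment of the last transaction is a renewal time.

With $\Lambda=(2J+1)h$, there is thus a constant $c_2>0$ such that
\[
\P(\mbox{there is a renewal time in }(t,t+\Lambda])\ge c_2\,\P(G(t)\mbox{ is good}).
\]
Integrating over $t\in[h,T]$ shows that the expected number of renewal times in $[0,T+\Lambda]$ is at least $c_2(T/2-h)/\Lambda$ for large $T$. By the elementary renewal theorem $\E\theta<\infty$. Every transaction is an ancestor of the vertex attached at a later renewal time, and so it is confirmed. This proves (a).

The law of $\theta$ is absolutely continuous, because $\theta$ is one of the times $t_n+h$. A right-continuous regenerative process whose cycle length is non-lattice with finite mean converges in distribution \cite[Chapter VI, Theorem 1.2]{Asmussen}. So $L(t)$ converges in distribution, and Fatou's lemma with (\ref{L-average}) gives $\E L_\infty\le C(1+m)$. Finally $L(t)\ge\max(1,\nu(t-h,t])$, and $\nu(t-h,t]$ is Poisson with mean $m$ for $t\ge2h$. This gives the lower bound in (b). \hfill$\Box$

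\section{Proof of Theorem \ref{thm3}}\label{sec:pf3}
We follow the proof of Lemma \ref{lem:moments} with $r=1$, but we truncate the reciprocal flow so that the errors caused by the bias can be absorbed. Put $\beta=\alpha(1+m)$. We may assume that $\beta\le1$, since otherwise the bound is trivial. Define
\[
B=\frac1{200\beta},\qquad X(x)=(1+m)\pi(x),\qquad\psi(x)=\min\big(X(x)^{-1},B\big),\qquad\Psi=\E\sum_{x:\,t_x\le T}\psi(x).
\]
Clearly $\Psi<\infty$. We will show that
\begin{equation}\label{Psi-goal}
\Psi\le C(\lambda T+1+m).
\end{equation}

\subsection{Vertices which wait too long}
Call $x$ \emph{timely} if $\tau_x<\infty$ and $\alpha\nu(a_x-h,d_x)\le1/10$. In this case $\rho(x)\ge e^{-1/10}\pi(x)$ by (\ref{q-lower}) and Lemma \ref{lem:chain}. Let $V(x)=\nu(a_x-h,a_x+h]$, which is $\F_{a_x}$-measurable.

Suppose that $\alpha V(x)\le1/20$, and consider the first $\lfloor1/(20\alpha)\rfloor+1$ transactions created after $a_x$. As long as $x$ has not been selected, (\ref{q-lower}) shows that each of them selects $x$ with probability at least $e^{-1/10}\pi(x)$. If one of them does, then $x$ is timely. Using $(1-z)^n\le1/(nz)$ we get, for every value of $V(x)$,
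\[
\P(x\mbox{ is not timely}\,|\,\F_{a_x})\le20\alpha V(x)+25\,\alpha/\pi(x).
\]
Call $x$ \emph{late} if it is not timely and $\psi(x)<B$. This is an $\F_{\tau_x}$-measurable event, and
\begin{equation}\label{late}
\P(x\mbox{ is late}\,|\,\F_{a_x})\le25\big(\alpha V(x)+\beta\psi(x)\big).
\end{equation}
Since $V(x)$ counts the creation times in $(t_x-h,t_x+h]$,
\begin{equation}\label{V1}
\E\sum_{t_x\le T}V(x)\le(1+2m)\lambda T .
\end{equation}
An orphan is either late or has $\psi=B$. So its conditional probability is at most $25(\alpha V+\beta\psi)+\psi/B$, and the theorem follows from (\ref{V1}) and (\ref{Psi-goal}).

\subsection{The recursion}
Put $g(w)=\min\big(k(w)/((1+m)\rho(w)),B\big)$. If $x$ selects $w$ and $w'$ then $\psi(x)\le(g(w)+g(w'))/2$. With $\ell(w)$ the number of walks ending at $w$, it follows that
\[
\Psi\le1+\E\sum_{w:\,\tau_w\le T}\tfrac12\,\ell(w)g(w).
\]
We call $\ell(w)g(w)/2$ the \emph{charge} of $w$, and we now drop the argument $w$. If $w$ is not late then $g\le\min(e^{1/10}k/X,B)$. Write
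\[
R=\mu\min(\mu/X,B).
\]
By (\ref{means}) and (\ref{err1}),
\begin{equation}\label{iota}
B\,\E\sum_{\tau_w\le T}k''(w)=B\,\E\sum_{\tau_w\le T}\iota(w)\le6B\alpha m\,\lambda T\le\lambda T .
\end{equation}
There are four cases.

\medskip
\noindent\fbox{Case 1: $w$ is late.} The charge is at most $B(1+k')+Bk''$. The terms $Bk''$ are covered by (\ref{iota}). By (\ref{means}) and (\ref{late}), the expectation of $B(1+k')\one\{w\mbox{ is late},\ \tau_w<\infty\}$ given $\F_{a_w}$ is at most
\[
\frac18(1+\mu)\Big(\frac V{1+m}+\psi\Big).
\]

\noindent\fbox{Case 2: $w$ is not late and $k''>k'$.} Then $k\le2k''$, so the charge is at most $2Bk''$. This is covered by (\ref{iota}).

\medskip
\noindent\fbox{Case 3: $w$ is not late, $k''\le k'$ and $k'\ge1$.} Then $k\le3k'$, so the charge is at most $12k'\min(k'/X,B)$. For a Poisson variable $k'$ with mean $z$ we have $\E[k'\phi(k')]=z\,\E\phi(k'+1)$. By concavity and (\ref{means}), the expected charge in this case, given $\F_{a_w}$, is at most
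\[
12\mu\min\big((1+\mu)/X,B\big)\le12(\mu\psi+R).
\]

\noindent\fbox{Case 4: $w$ is not late and $k=1$.} The charge is $g/2\le0.56\,\psi$, with an extra $g/2$ if the child selects $w$ twice.

Double selections during $[a_w,a_w+h)$ occur at rate $\lambda p_t^2\le\lambda q_t+\lambda(p_t-q_t)$. As $g/2\le\psi\le B$, their expected extra charge is at most that of $\mu\psi+B\lambda\int(p_t-q_t)\,dt$, where the integral is over $[a_w,a_w+h)\cap[0,T]$. By (\ref{err1}) the integrals contribute at most $\lambda T$ in total.

If instead the child $z$ is created after $a_w+h$, then Lemma \ref{lem:chain} gives
\[
g\le1/\rho(w)\le e^{\alpha N(t_z-h,t_z)}/p_{t_z}(w).
\]
Transaction $z$ selects the tip $w$ twice with conditional probability $p_{t_z}(w)^2$, and the exit probabilities sum to one. So the total expected extra charge of this kind is at most
\[
\E\sum_{z\ge1:\,t_z\le T}e^{\alpha N(t_z-h,t_z)}\le\lambda T\,e^{m(e^\alpha-1)}\le e^2\lambda T .
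\]

The four cases produce $\psi$ with total coefficient at most $0.685$, and $\mu\psi$ with total coefficient at most $14$. By considering $\mu\le1/300$ and $\mu>1/300$ separately we see that $\mu\psi\le\psi/300+300R$. Hence
\begin{equation}\label{Psi-rec}
\Psi\le\frac34\Psi+C(\lambda T+1)+C\,\E\sum_{w:\,t_w\le T}\Big(\frac{(1+\mu(w))V(w)}{1+m}+R(w)\Big).
\end{equation}

\subsection{The remaining sums}
For $t\in[a_w,a_w+h)$ the vertex $w$ is a tip and $V(w)\le\nu(t-2h,t+h]$. The values of $q_t$ on the tips sum to at most one. Therefore
\[
\E\sum_{t_w\le T}\mu(w)V(w)\le2\lambda\int_0^{T+2h}\E\,\nu(t-2h,t+h]\,dt\le6m(\lambda T+2m).
\]
Together with (\ref{V1}), this bounds the first part of the sum in (\ref{Psi-rec}) by $C(\lambda T+m)$.

For the second part we have $R(0)\le4m$. For $w\ne0$, take the parent $u$ with the largest term in (\ref{mu-bound}). Then $\mu(w)\le4m\rho(u)b(u,w)$ and $X(w)\ge m\rho(u)/k(u)$, so
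\[
R(w)\le16m\sum_{u\ \mathrm{parent\ of}\ w}\rho(u)\,b(u,w)\min\big(k(u)b(u,w),B\big).
\]
Sum over the children of each $u$. We use the second bound of Lemma \ref{lem:dilute} with $r=2$ when $k''(u)\le k'(u)$, and the first bound otherwise. This gives
\[
\E\sum_{t_w\le T}R(w)\le4m+C\,\E\sum_{u:\,\tau_u\le T}m\rho(u)\Big(1+B\,\P\big(k''(u)>k'(u)\,|\,\F_{\tau_u}\big)\Big).
\]
A Poisson variable $k'$ with mean $z$ has $\E(1+k')^{-1}\le1/z$. By conditional independence and (\ref{means}),
\[
\P(k''>k'\,|\,\F_{\tau_u})\le\E\Big[\frac{k''}{1+k'}\,\Big|\,\F_{\tau_u}\Big]\le\frac{\iota(u)}{m\,q_{d_u-}(u)} .
\]
It follows that
\[
m\rho(u)\,\P(k''>k'\,|\,\F_{\tau_u})\le\iota(u)+m\big(\rho(u)-q_{d_u-}(u)\big).
\]
Now (\ref{err2}), (\ref{mass}) and (\ref{iota}), with $\alpha m\le1$ and $B\alpha m\le1$, give $\E\sum_{t_w\le T}R(w)\le C(\lambda T+m)$. Substituting into (\ref{Psi-rec}) proves (\ref{Psi-goal}). \hfill$\Box$

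\section{Proof of Theorem \ref{thm4}}\label{sec:pf4}
We use L\'evy's extension of the Borel--Cantelli lemma \cite[Section 12.15]{Williams}. It states that, almost surely, infinitely many events of an adapted sequence occur if the sum of their conditional probabilities given the past diverges. Apply it for each vertex $y$ to the events that the first walk of transaction $n$ visits $y$. Every such transaction is a descendant of $y$. So almost surely each vertex $y$ with $\sum_np_{t_n}(y)=\infty$ has infinitely many descendants.

Fix $y\neq0$ and a path $0=x_0,x_1,\dots,x_r=y$ in which each vertex is a parent of the next. For $t_n\ge a_y$, (\ref{step}) gives
\begin{equation}\label{path}
p_{t_n}(y)\ge\prod_{i=1}^r\frac{f(H_{x_{i-1}}-H_{x_i})}{k(x_{i-1})f(1)},
\end{equation}
with the weights taken in $G(t_n)$. All the weight differences are at most $n$, and all the $k(x_i)$ are finite. So $p_{t_n}(y)\ge c_yf(n)^r$ for some random $c_y>0$ which does not depend on $n$. This proves the first statement.

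For the second statement, suppose that consensus holds and use induction on the label $y$. The genesis is confirmed. If $x_1,\dots,x_{r-1}$ are confirmed, then for $i<r$ the difference $H_{x_{i-1}}-H_{x_i}$ stays bounded, since it is at most the number of vertices which are not descendants of $x_i$. So (\ref{path}) gives $p_{t_n}(y)\ge c_y'f(n)$ with $c_y'>0$. Hence $y$ has infinitely many descendants, and by consensus it is confirmed. \hfill$\Box$

\section{Discussion and future directions}\label{sec:discuss}
For the exponential walk, Theorems \ref{thm1} and \ref{thm2} settle the question of stability at every arrival rate and every bias, and Theorem \ref{thm3} bounds the rate at which orphans appear.

The main open question is whether consensus holds almost surely for a non-constant weight function. By Theorem \ref{thm4}, a positive answer would complete the proof of (\ref{conj}) for walks without backtracking, including the borderline case $f(s)=1/s$. The question also matters for $\alpha>0$, since Theorem \ref{thm3} counts the transactions which are never approved, and an approved transaction may still fail to be confirmed. Walks with backward steps need a separate argument, because our proofs use the fact that weights decrease along a walk.

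The constant $c$ in Theorem \ref{thm1} comes from rare gaps in the arrival process and is very small when $\lambda h$ is large. It would be interesting to find the true fraction of orphans as $\lambda h\to\infty$ with $\alpha\lambda h$ fixed. For $\alpha=0$ one would like a fluid limit in the sense of \cite{King}, and a proof that $\E L_\infty/(\lambda h)$ converges to a constant, which the simulations of \cite{KSPCG} place near $2.1$.

\end{document}
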